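# Bose polaron in spherical harmonic traps: Ground-state energies and drag at arbitrary angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile impurity coupled to $N$ ideal bosons is studied at fixed total angular momentum $J$. The two species are held in spherical harmonic traps of frequencies $\omega_I\neq\omega_b$. From matching upper and lower bounds on the full many-body Hamiltonian we obtain the lowest energy and the share of $J$ carried by the bosons. The results cover all $J$ and both signs of the interaction, and are asymptotically exact when the ratio $G$ of the mean-field energy to the trap quantum is large. For attraction the drag is complete, in contrast to the vanishing drag found variationally. It disappears only if $\omega_I<\omega_b$ and $J$ exceeds a threshold of order $G$. For repulsion the impurity forms a rigid rotor outside the cloud, with a rotational constant independent of the shape of the potential. If $\omega_I>\omega_b$, drag sets in at $J\simeq(m_I/m_b)\ln G$. The impurity's own angular momentum then saturates and later decreases as $(m_I/m_b)\ln(N/J)$.

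## I. Introduction

Impurity atoms in Bose-Einstein condensates can now be prepared with tunable interactions. Their quasiparticle energies have been measured by radio-frequency spectroscopy [1], and the shifts of their trap levels by Ramsey spectroscopy [2].

Most of the theory of these Bose polarons concerns uniform media, where the Fröhlich Hamiltonian has been derived rigorously in the mean-field and Gross-Pitaevskii limits [3,4]. The exchange of angular momentum with a uniform bath has been studied for rotor impurities [5,6]. For trapped gases, it is known in solvable models that attracting bosons store angular momentum in their center of mass [7], and rotating mixtures have been analyzed in the lowest Landau level [8]. Repulsive impurities are known to be expelled from a condensate [9]. In one dimension, the ground-state energy of an impenetrable impurity is related to a capture exponent that grows as $\ln N$ [10].

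The trapped polaron at fixed angular momentum was treated by Nakano, Yabu and Iida for axial traps [11], and by Watanabe, Nakano and Yabu for spherical traps [12]. Both works combine the Bogoliubov approximation with a coherent trial state. Reference [12] computed the energies for $J=0,1,2$ and concluded that in a spherical trap the bosons carry none of $J_z$, so that there is no drag.

In the present study we determine the lowest states of given $J$ (the yrast states) without either approximation and without restricting $J$. The drag turns out to be complete, partial or absent, according to the sign of the interaction, the ratio of the trap frequencies and the value of $J$. It is complete for attraction with $\omega_I>\omega_b$, the case evaluated numerically in Ref. [12]. We are not aware of an earlier controlled solution of this problem.

Section II defines the model. Sections III and IV give lower and upper bounds on the energy. Section V derives the results from them, and Sec. VI is a summary. Three longer derivations are placed in the appendices.

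## II. Hamiltonian of the trapped polaron

We set $\hbar=m_b=\omega_b=1$, and write $m$ and $\omega\neq1$ for the mass and trap frequency of the impurity. The Hamiltonian is

$$H=h_I+K+\lambda\sum_{i=1}^N V_{\mathbf r}(\mathbf x_i),\qquad h_I=\frac{\mathbf p^2}{2m}+\frac{m\omega^2r^2}{2},\qquad K=\sum_{i=1}^N h_i. \tag{1}$$

Here $h=\tfrac12(-\nabla^2+x^2-3)$ and $V_{\mathbf r}(\mathbf x)=V(|\mathbf x-\mathbf r|)$. This is the starting Hamiltonian of Ref. [12], with the delta function regularized by a finite range.

The potential $V$ is bounded, vanishes beyond a distance $b$, and is not zero almost everywhere. We call it *repulsive* if $V\ge0$, and *attractive* if $V\le0$ and $V$ is nondecreasing. The coupling $0<\lambda\le1$ may depend on $N$ in any way. The large parameter is

$$G=\lambda N,\qquad \Lambda=\ln G. \tag{2}$$

Thus both fixed coupling and the Fröhlich scaling $\lambda\sim N^{-1/2}$ are included.

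Throughout, $G$ is sufficiently large and $0<\delta<1$ is fixed. The constants $c,C>0$ depend only on $m,\omega,V,\delta$. All error terms refer to $G\to\infty$ and are uniform in $\lambda$ and in $J$ over the stated range. We write $y_+=\max(y,0)$ and $\ln_+y=(\ln y)_+$.

### A. Yrast states

Let $\mathbf L$ and $\mathbf M$ be the angular momenta of the impurity and of the bosons, with quantum numbers $l$ and $l_b$, and let $\mathbf J=\mathbf L+\mathbf M$. The oscillator spectrum gives

$$|M_z|\le l_b\le K,\qquad h_I\ge\omega\left(l+\tfrac32\right). \tag{3}$$

The number of excited bosons is also at most $K$.

Let $E(J)$ be the lowest eigenvalue of $H$ with $\mathbf J^2=J(J+1)$. Let $\Psi_J$ be any corresponding normalized eigenstate with $J_z=J$. Unless indicated otherwise, $\langle\cdots\rangle$ refers to $\Psi_J$. For the other members of the multiplet, $\langle M_z\rangle$ is multiplied by $J_z/J$. The overall ground state is positive and unique, hence rotation invariant, so its energy is $E(0)$.

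For an eigenstate $\Psi$ of energy $E$ and a real Lipschitz function $g(r)$ we use the standard localization formula [13]

$$\langle g\Psi|H-E|g\Psi\rangle=\frac1{2m}\langle\Psi|g'(r)^2|\Psi\rangle . \tag{4}$$

Multiplication by $g$ preserves $J$ and $J_z$. An operator inequality stated for a region of $r$ is meant for states supported in that region.

### B. One boson and a fixed impurity

Let $\phi_0=\pi^{-3/4}e^{-x^2/2}$ and $w(r)=\int|V_{\mathbf r}|\phi_0^2$. Since $V$ has range $b$,

$$ce^{-(r+b)^2}\le w(r)\le Ce^{-(r-b)_+^2},\qquad w(r+a)\le e^{-2a(r-b)}w(r)\quad(r\ge b,\ a\ge0). \tag{5}$$

Appendix A proves four inequalities, in which $\kappa>0$, $\beta(r)=B/(1+r^2)$, and $B$ depends only on $V$. For repulsion,

$$\kappa h+\lambda V_{\mathbf r}\ge\frac{\lambda w(r)}{1+2\lambda\beta(r)/\kappa}. \tag{6}$$

For attraction, let $e_0$ be the lowest eigenvalue of $h+\lambda V_{\mathbf 0}$. It satisfies $\lambda w(0)\le -e_0\le\lambda\|V\|_\infty$, so $N|e_0|$ is of order $G$. Then

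$$\kappa h+\lambda V_{\mathbf r}\ge-2\lambda w(r)\qquad\text{if }2\beta(r)\le\kappa, \tag{7}$$

$$h+\lambda V_{\mathbf r}\ge e_0+\lambda c_\sigma\mathbf 1_{r\ge\sigma}\qquad\text{for each }\sigma>0, \tag{8}$$

$$h-l_z+\lambda V_{\mathbf r}\ge e_0 . \tag{9}$$

Here $c_\sigma>0$ is independent of $\lambda$, and $l_z$ is the angular momentum of the single boson.

## III. Cranked Hamiltonian and lower bounds

We crank the whole system at angular velocity $\Omega$, that is, we consider $H-\Omega J_z$. With $\boldsymbol\pi=\mathbf p-m\Omega\,\mathbf e_3\times\mathbf r$,

$$h_I-\Omega L_z=\frac{\boldsymbol\pi^2}{2m}+\frac m2(\omega^2-\Omega^2)r^2+\frac m2\Omega^2r_3^2, \tag{10}$$

$$L_z=m\Omega(r^2-r_3^2)+(\mathbf r\times\boldsymbol\pi)_z . \tag{11}$$

The diamagnetic inequality [14] says that replacing $\mathbf p$ by $\boldsymbol\pi$ cannot lower the ground-state energy. Hence $H-\Omega L_z+\frac m2\Omega^2r^2\ge E(0)$ for every real $\Omega$. Taking the expectation value and optimizing over $\Omega$ gives

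$$\langle L_z\rangle^2\le2m\langle r^2\rangle\,[E(J)-E(0)]. \tag{12}$$

### A. Attractive interaction

At $\Omega=1$, Eqs. (9) and (10) give

$$H-J_z\ge Ne_0+\frac m2(\omega^2-1)r^2. \tag{13}$$

For $\omega>1$ this implies $E(J)\ge Ne_0+J$.

For $\omega<1$ we need a second bound far from the center. Put $A=2\sqrt\Lambda$. We use $h-\omega l_z\ge(1-\omega)h$ and apply Eq. (7) with $\kappa=(1-\omega)/2$. Together with Eqs. (3) and (5), this gives

$$H-\omega J_z\ge\frac32\omega+\frac{1-\omega}2K-\frac CG\qquad(r\ge A). \tag{14}$$

Choose $g^2+\bar g^2=1$, with $g=0$ for $r\le A$, $g=1$ for $r\ge2A$, and derivatives bounded by $C/A$. Apply Eq. (13) to $\bar g\Psi_J$ and Eq. (14) to $g\Psi_J$, and add the two identities (4). The result, valid for either ordering of the frequencies, is

$$E(J)\ge\min\{Ne_0+J,\ \omega J\}-C\Lambda. \tag{15}$$

Next, Eq. (8) gives $H\ge Ne_0+c_\sigma G\,\mathbf 1_{r\ge\sigma}$. For any eigenstate of energy $E$, Eq. (4) with the multiplier $r$ then yields

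$$c_\sigma G\langle r^2\mathbf 1_{r\ge\sigma}\rangle\le(E-Ne_0)\langle r^2\rangle+\frac1{2m}.$$

Since $\sigma$ is arbitrary,

$$E\le Ne_0+o(G)\quad\Longrightarrow\quad\langle r^2\rangle=o(1). \tag{16}$$

This implication also holds for $\omega=1$.

### B. Repulsive interaction

Let $0\le\Omega<1$ and $\Omega\le\omega$. Put $\kappa=1-\Omega$ and $s=\ln_+[N\min(\lambda,\kappa)]\le\Lambda$. By Eqs. (5) and (6), the boson part of $H-\Omega J_z$, including the interaction, is at least

$$cN\min(\lambda,\kappa)\,e^{-(r+b)^2}\ \ge\ m\omega^2(s-r^2)_+-C\sqrt\Lambda .$$

To check the last inequality, note that for $r\ge\sqrt s-b-1$ we have $s-r^2\le2(b+1)\sqrt s$. For smaller $r$ the left side is at least $ce^{2\sqrt s-1}\ge m\omega^2s-C$.

Adding Eq. (10), we obtain

$$H-\Omega J_z\ge\frac m2(\omega^2-\Omega^2)s-C\sqrt\Lambda+\mathcal Q,\qquad
\mathcal Q=\frac{\boldsymbol\pi^2}{2m}+\frac m2\Omega^2r_3^2+\frac m2(\omega^2-\Omega^2)|r^2-s| . \tag{17}$$

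Define $\Omega_*=\min(1,\omega)$ and $\Lambda_J=\min\{\Lambda,\ln_+(N/J)\}$, with $\Lambda_0=\Lambda$. Let

$$\mathcal E(J)=\begin{cases}
\dfrac m2\omega^2\Lambda+\dfrac{J^2}{2m\Lambda}, & J\le m\Omega_*\Lambda,\\[2mm]
\omega J, & \omega<1,\ J>m\omega\Lambda,\\[1mm]
J+\dfrac m2(\omega^2-1)\Lambda_J, & \omega>1,\ J>m\Lambda .
\end{cases} \tag{18}$$

In the three cases we choose $\Omega=J/(m\Lambda+1)$, $\Omega=\omega$ and $\Omega=J/(J+1)$, respectively. Then $s=\Lambda-O(\ln\Lambda)$ in the first case, and $s=\Lambda_J+O(1)$ in the third. In every case $\Omega J+\frac m2(\omega^2-\Omega^2)s=\mathcal E(J)+O(\ln\Lambda)$. Therefore

$$E(J)\ge\mathcal E(J)-C\sqrt\Lambda+\langle\mathcal Q\rangle,\qquad\mathcal Q\ge0. \tag{19}$$

## IV. Variational states and upper bounds

Each trial state used to bound $E(J)$ has exactly the quantum numbers $(J,J_z=J)$.

### A. Attractive interaction

Let $u$ be the ground state of $h+\lambda V_{\mathbf 0}$. It is bounded in the Sobolev space $H^2$, uniformly in $\lambda$. Hence $W(\mathbf r)=\int V_{\mathbf r}u^2$ has bounded second derivatives. Since $W$ is even, $W(\mathbf r)\le W(0)+Cr^2$. Placing all bosons in $u$ and the impurity in a Gaussian of width $G^{-1/4}$ gives

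$$E(0)\le Ne_0+C\sqrt G. \tag{20}$$

To add angular momentum, write $H=H_1+\frac m2(\omega^2-1)r^2$, where $H_1$ has equal trap frequencies. In $H_1$ the center of mass $\mathbf X$ separates as an oscillator of mass $N+m$ and frequency 1 (Kohn's theorem [15]).

Let $\psi_1$ be the ground state of $H_1$, with energy $E_1$. The state $(X_1+iX_2)^J\psi_1$ has $H_1$-energy $E_1+J$. Its mean value of $r^2$ exceeds that of $\psi_1$ by $J/(N+m)$.

Equations (16) and (20) show that $r^2$ has mean $o(1)$ in the ground states of both $H_1$ and $H$. In particular $E(0)\ge E_1-o(1)$. Thus

$$E(J)-E(0)\le J+\frac m2(\omega^2-1)\frac J{N+m}+o(1). \tag{21}$$

Finally, we may put the bare impurity in its lowest state with $l=J$ and all bosons in $\phi_0$. Since $V\le0$, this gives

$$E(J)\le\omega\left(J+\tfrac32\right). \tag{22}$$

### B. Repulsive interaction

Put all bosons in $\phi_0$ and the impurity in the shell state $r^{-1}v(r-\rho)Y_{ll}(\hat{\mathbf r})$. Here $v$ is a fixed normalized smooth function supported in $(b,b+1)$, and $\rho\ge\sqrt\Lambda$. On this shell $Gw\le C$, so the energy is at most

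$$C+\max_{\rho+b\le r\le\rho+b+1}\left[\frac m2\omega^2r^2+\frac{l(l+1)}{2mr^2}\right]. \tag{23}$$

In the first case of Eq. (18) we take $l=J$ and $\rho=\sqrt\Lambda$, which gives $\mathcal E(J)+O(\sqrt\Lambda)$. In the second we take $l=J$ and $\rho^2=J/m\omega$. This gives $\omega J+O(1)$, because

$$\frac m2\omega^2r^2+\frac{J^2}{2mr^2}=\omega J+\frac{(m\omega r^2-J)^2}{2mr^2}.$$

In the third case we add a rotating boson. Let $z=x_1+ix_2$ and $\varphi_k=z^k\phi_0/\sqrt{k!}$. Suppose that $\Phi$ is a normalized state of the impurity and $N-1$ bosons, with quantum numbers $(j,j)$ and mean energy $E_\Phi$. Suppose also that $\varphi_k$ is unoccupied in $\Phi$. Then $a^\dagger(\varphi_k)\Phi$ is normalized, has quantum numbers $(j+k,j+k)$, and has no exchange energy. Hence

$$E(j+k)\le E_\Phi+k+\|V\|_\infty. \tag{24}$$

For $\Phi$ we use the shell state with $l=\lfloor m\Lambda\rfloor$ and $\rho=\sqrt\Lambda$. This gives

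$$E(J)\le J+\frac m2(\omega^2-1)\Lambda+O(\sqrt\Lambda),$$

which is $\mathcal E(J)+O(\sqrt\Lambda)$ whenever $J\le\Lambda^2$ or $\Lambda_J=\Lambda$.

For the remaining $J$ it pays to open a hole in the condensate, so that the impurity can move inward. Appendix B constructs such a state, with energy at most $\mathcal E(J)+o(\Lambda)$.

## V. Results and discussion

### A. Energy and drag for attractive interaction

Equations (15) and (20)–(22) give, for all $J\ge0$,

$$\boxed{E(J)=\min\{Ne_0+J,\ \omega J\}+O\!\left(\sqrt G+J/N\right).} \tag{25}$$

For $\omega<1$ the two branches cross at $J_c=N|e_0|/(1-\omega)$. For $\omega>1$ we set $J_c=\infty$. Below the crossing the drag is complete:

$$\boxed{\langle M_z\rangle/J=1+o(1)\qquad\text{for }1\le J\le(1-\delta)J_c.} \tag{26}$$

To prove this, note that Eqs. (12) and (21) give $(\langle L_z\rangle/J)^2\le4m\langle r^2\rangle/J$. It therefore suffices to show $\langle r^2\rangle=o(J)$. There are three cases.

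1. For $J\le G^{2/3}$, Eqs. (20), (21) and (16) give $\langle r^2\rangle=o(1)$.
2. For $J>G^{2/3}$ and $\omega>1$, Eqs. (13) and (25) give $\langle r^2\rangle\le C(\sqrt G+J/N)$.
3. For $J>G^{2/3}$ and $\omega<1$, Eqs. (14) and (25) give $H-E(J)\ge cG$ for $r\ge A$ in the sector $J_z=J$. Apply Eq. (4) with the multiplier $rg(r)$, where $g$ is the cutoff of Sec. III A. Its derivative is bounded, so $\langle r^2g^2\rangle\le C/G$ and $\langle r^2\rangle\le C\Lambda$.

Above the crossing the impurity leaves the cloud and takes all of the angular momentum:

$$\boxed{E(J)=\omega\left(J+\tfrac32\right)+O(1/\Lambda),\qquad|\langle M_z\rangle|\le\langle K\rangle\le C/\Lambda\qquad\text{for }J\ge(1+\delta)J_c.} \tag{27}$$

Indeed, put $E^0=\omega(J+\frac32)$. For $r\le2A$, Eq. (13) gives $H-E^0\ge cJ$. We also have $H-E^0\ge K-G\|V\|_\infty-E^0\ge K-CJ$. A convex combination of the two gives $H-E^0\ge cK$ in this region.

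For $r\ge A$, Eq. (14) gives $H-E^0\ge cK-C/G$. Localizing with $g$ and $\bar g$, we find $E(J)-E^0\ge c\langle K\rangle-C/\Lambda$. Together with Eq. (22), this proves Eq. (27).

### B. Energy and drag for repulsive interaction

Equation (19) and Sec. IV B give, for all $J\ge0$,

$$\boxed{E(J)=\mathcal E(J)+o(\Lambda).} \tag{28}$$

The error is $O(\sqrt\Lambda)$ if $\omega<1$, or $J\le\Lambda^2$, or $\Lambda_J=\Lambda$.

It follows that $\langle\mathcal Q\rangle=o(\Lambda)$. For $\omega>1$, each of $\langle\boldsymbol\pi^2\rangle$, $\Omega^2\langle r_3^2\rangle$ and $\langle|r^2-s|\rangle$ is therefore $o(\Lambda)$. Equation (11) and the Schwarz inequality then give $\langle L_z\rangle=m\Omega s+o(\Lambda)$, that is,

$$\boxed{\langle L_z\rangle=\min\{J,\ m\ln G,\ m\ln_+(N/J)\}+o(\Lambda)\qquad(\omega>1).} \tag{29}$$

The threshold $J=m\Lambda$ has the form of a Landau criterion. The impurity orbits at radius $\sqrt\Lambda$ with angular velocity $J/m\Lambda$, and the bosons begin to rotate when this reaches their trap frequency. The impurity's angular momentum then stays near $m\Lambda$. Once $J$ exceeds $1/\lambda$ it decreases, and at $J\sim N$ it is only $o(\Lambda)$.

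Below the threshold, and for every $J$ if $\omega<1$, the estimates can be made much sharper. Let $E_J^{\rm mf}$ be the lowest eigenvalue of the one-body operator $h_I+Gw(r)$ with $l=J$. Appendix C shows that

$$\boxed{0\le E_J^{\rm mf}-E(J)\le C/\Lambda,\qquad|\langle M_z\rangle|\le\langle K\rangle\le C/\Lambda\qquad\text{if }J\le(1-\delta)m\Lambda\ \text{ or }\ \omega<1.} \tag{30}$$

### C. Rotational band

For bounded $J$ the level spacings are themselves of order $1/\Lambda$, so Eq. (30) does not resolve them. We now show that, for repulsion,

$$\boxed{E(J)-E(0)=\frac{J(J+1)}{2m\Lambda}\left[1+O(\Lambda^{-1/2})\right]\qquad\text{for }1\le J\le(1-\delta)m\Omega_*\Lambda.} \tag{31}$$

In ordinary units the rotational constant is $\hbar\omega_bm_b/(2m_I\ln G)$, whatever the shape of $V$.

We use the cut-off states $\Psi_J'$ of Appendix C, and denote their expectation values by a prime. They are supported in $r\ge R=\sqrt\Lambda-b-2$ and have energy $E(J)+O(\Lambda^{-3})$. They also satisfy $\langle K\rangle'\le C/\Lambda$.

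For the upper bound, the states $Y_{J\mu}(\hat{\mathbf r})\Psi_0'$ form a multiplet and have equal energies. On averaging over $\mu$, the cross terms in the kinetic energy cancel, because $\sum_\mu|Y_{J\mu}|^2$ is constant. Hence

$$E(J)\le E(0)+\frac{J(J+1)}{2mR^2}+O(\Lambda^{-3}).$$

For the lower bound we move the centrifugal term onto the bosons, as in the body-fixed frame of Refs. [5,12]:

$$\tilde H=H-\frac{\mathbf L^2-\mathbf M^2}{2mr^2}.$$

The quadratic form of $\tilde H$ is rotation invariant. It consists of a potential and a sum of squares of real first-order derivatives.

Let $f$ be the root mean square of the $2J+1$ members of the multiplet of $\Psi_J'$. It is normalized and rotation invariant. The Schwarz inequality, applied to each derivative, gives $\langle f|\tilde H|f\rangle\le\langle\tilde H\rangle'$. Since $\mathbf Lf=-\mathbf Mf$, the left side equals $\langle f|H|f\rangle\ge E(0)$. Thus $\langle\tilde H\rangle'\ge E(0)$.

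The triangle rule $l\ge|J-l_b|$ gives $l(l+1)\ge(J-l_b)(J-l_b+1)$. In the sector $J$ we therefore have

$$\mathbf L^2-\mathbf M^2\ge(J+1)(J-2l_b)\ge(J+1)(J-2K).$$

Using Jensen's inequality for $\langle r^{-2}\rangle'$, we arrive at

$$E(J)-E(0)\ge\frac{J+1}{2m}\left[\frac J{\langle r^2\rangle'}-\frac{2\langle K\rangle'}{R^2}\right]-O(\Lambda^{-3}).$$

In the stated range $\omega^2-\Omega^2\ge c$, and Eq. (19) gives $\langle\mathcal Q\rangle\le C\sqrt\Lambda$. Hence $\langle r^2\rangle'\le\Lambda+C\sqrt\Lambda$, and Eq. (31) follows.

### D. Comparison with the coherent-state method

Rotational symmetry implies only that

$$\langle M_z\rangle=J_z\,\frac{\langle\mathbf J\cdot\mathbf M\rangle}{J(J+1)}.$$

It does not make the coefficient vanish. The trial states of Ref. [12] excite only modes with zero angular momentum about the axis through the impurity. They give $\langle M_z\rangle=0$ for every value of the variational parameters.

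Equations (27) and (30) identify the regimes in which this conclusion is asymptotically correct for the yrast states. Equations (26) and (29) identify those in which it fails. The numerical example of Ref. [12] has attraction, $\omega=2$, and a central mean-field energy of order $10^2$ trap quanta. For this sign and frequency ratio, Eq. (26) shows that at large $G$ a state without drag cannot be the lowest one for any $J\ge1$.

## VI. Summary and outlook

We have determined the yrast energy of the spherically trapped Bose polaron, and the division of angular momentum between impurity and bosons, for large $G$. The leading terms are collected below.

| Interaction | Traps | Range of $J$ | $E(J)$ | $\langle L_z\rangle$ |
|---|---|---|---|---|
| attractive | $\omega>1$ | all | $Ne_0+J$ | $o(J)$ |
| attractive | $\omega<1$ | $J<J_c$ | $Ne_0+J$ | $o(J)$ |
| attractive | $\omega<1$ | $J>J_c$ | $\omega J$ | $J$ |
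| repulsive | either | $J<m\Omega_*\Lambda$ | $\frac m2\omega^2\Lambda+J^2/2m\Lambda$ | $J$ |
| repulsive | $\omega<1$ | $J>m\omega\Lambda$ | $\omega J$ | $J$ |
| repulsive | $\omega>1$ | $J>m\Lambda$ | $J+\frac m2(\omega^2-1)\Lambda_J$ | $m\Lambda_J$ |

The results are asymptotic, with the range of $V$ fixed in trap units. We have not evaluated the constants, and for repulsion the convergence is only logarithmic in $G$. For attraction with $J\lesssim\sqrt G$ we obtain the drag, but the spacing $E(J)-E(0)$ is only bounded from above, by Eq. (21). The widths of the transitions are not determined.

The most useful extension would be to include repulsion among the bosons. We expect the trap frequency in the threshold $J=m\Lambda$ to be replaced then by the critical rotation frequency of the condensate, but we have not proved this.

## Appendix A: Inequalities for one boson

**Equations (6) and (7).** On the support of $V_{\mathbf r}$ we have $r\le x+b$. We can therefore choose $B$ so that $|V_{\mathbf r}|\le\beta(r)(1+x^2)/6$.

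Now $1+x^2\le4+2h$, and $h\ge1$ on the complement of $\phi_0$. Write $\psi=\alpha\phi_0+\psi_\perp$ with $\psi_\perp\perp\phi_0$, and put $T=\langle\psi|h|\psi\rangle$ and $U=\int|V_{\mathbf r}||\psi|^2$. Then

$$w\le\beta,\qquad\|\psi_\perp\|^2\le T,\qquad\int|V_{\mathbf r}||\psi_\perp|^2\le\beta T.$$

The triangle and Schwarz inequalities give

$$\lambda w|\alpha|^2\le\left(\sqrt{\lambda U}+\sqrt{\lambda\beta T}\right)^2\le\left(1+\frac{2\lambda\beta}\kappa\right)\left(\lambda U+\frac\kappa2T\right).$$

Adding $\lambda w\|\psi_\perp\|^2\le\lambda\beta T\le(1+2\lambda\beta/\kappa)\,\kappa T/2$ proves Eq. (6). Similarly, $U\le2w|\alpha|^2+2\beta T$ proves Eq. (7).

**Equation (8).** Let $u>0$ be the ground state of $h+\lambda V_{\mathbf r}$, with energy $e(\lambda,r)$. Let $u^*$ be its symmetric decreasing rearrangement. The rearrangement inequalities [14] give

$$\int|\nabla u^*|^2\le\int|\nabla u|^2,\qquad\int V_{\mathbf 0}u^{*2}\le\int V_{\mathbf r}u^2,\qquad\int x^2u^{*2}\le\int x^2u^2,$$

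with equality in the last only if $u=u^*$. Thus $e(\lambda,r)\ge e_0$.

In case of equality, $u$ would be the ground state for both positions of the well. This forces $V_{\mathbf r}=V_{\mathbf 0}$, which is impossible for $r>0$. Strict rearrangement also gives $w(r)<w(0)$ for $r>0$.

By first-order perturbation theory, the ratio $[e(\lambda,r)-e_0]/\lambda$ extends continuously to $\lambda=0$, with value $w(0)-w(r)$. It is therefore continuous and positive on $[0,1]\times[\sigma,\infty)$. By Eq. (7) it is at least $w(0)-2w(r)$ for large $r$. Hence it has a positive infimum $c_\sigma$.

**Equation (9).** This is a version of the theorem that a monotone attractive potential in a uniform magnetic field has a nonrotating ground state [16]. We include a proof.

The operator $h-l_z=\frac12(-i\nabla-\mathbf e_3\times\mathbf x)^2+\frac12x_3^2-\frac32$ commutes with magnetic translations in the plane. We may therefore put $\mathbf r$ on the third axis. Use cylindrical coordinates $(\rho,\vartheta,x_3)$.

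Consider nonnegative, axially symmetric functions that do not increase with $\rho$. This class is preserved by multiplication with $e^{-\tau\lambda V_{\mathbf r}}$. It is also preserved by $\phi_0^{-1}e^{-\tau h}\phi_0$, which is a Gaussian convolution followed by a dilation.

By the Trotter formula the class contains $\phi_0^{-1}e^{-\tau(h+\lambda V_{\mathbf r})}\phi_0$. Normalizing and letting $\tau\to\infty$, we find that it contains $u/\phi_0$. Therefore $-\partial_\rho u^2\ge2\rho u^2$.

Let $\psi=e^{ik\vartheta}f(\rho,x_3)u$ with $k\ge1$. It suffices to take $f$ real and compactly supported away from the axis. Then

$$\begin{aligned}\langle\psi|h+\lambda V_{\mathbf r}-e(\lambda,r)|\psi\rangle&\ge\frac12\int\left[(\partial_\rho f)^2+\frac{k^2f^2}{\rho^2}\right]u^2\ge\frac k2\int\frac{\partial_\rho f^2}{\rho}\,u^2\\&=-\frac k2\int\frac{f^2}{\rho}\,\partial_\rho u^2\ge k\|\psi\|^2 .\end{aligned}$$

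Since $e(\lambda,r)\ge e_0$, this proves Eq. (9) in the sectors $k\ge1$. For $k\le0$ it follows directly from Eq. (8).

## Appendix B: Variational state with a hole in the condensate

Let $V\ge0$, $\omega>1$, $J>\Lambda^2$ and $\Lambda_J=\ln_+(N/J)<\Lambda$. Define

$$k=\lceil\Lambda(\ln\Lambda)^{-1/2}\rceil,\qquad n=\lceil\Lambda_J+\Lambda(\ln\Lambda)^{-1/4}\rceil,\qquad d=n+k-1 .$$

Then $k\le d\le2\Lambda$ and $d=\Lambda_J+o(\Lambda)$. With $\zeta=z/\sqrt d$, split the binomial expansion of $1=[\zeta+(1-\zeta)]^d$ into

$$f=\sum_{j<n}\binom dj\zeta^j(1-\zeta)^{d-j},\qquad q=1-f=\sum_{j\ge n}\binom dj\zeta^j(1-\zeta)^{d-j}.$$

The boson orbital is $u=f\phi_0/\|f\phi_0\|$. It has a vortex of multiplicity $k$ at $z=\sqrt d$ and satisfies $(h-l_z)u=0$. Since $q$ has no constant term, $\|f\phi_0\|\ge1$.

**Angular momentum of the orbital.** The polynomial $q$ contains only the powers $n\le j\le d$. The sum of the moduli of its coefficients is at most $2^k\sum_{i<k}\binom di\le(2ed/k)^k$. For these powers,

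$$\|\zeta^j\phi_0\|^2=j!/d^j\le n!/n^n\le en\,e^{-n}.$$

Also $k\ln(2ed/k)=o[\Lambda(\ln\Lambda)^{-1/4}]$. It follows that

$$N\langle u|h|u\rangle\le Nd\,(2ed/k)^{2k}\,en\,e^{-n}=o(J). \tag{B1}$$

**Depth of the hole.** For $|z-\sqrt d|\le b+1$ we have $|1-\zeta|\le\Lambda^{-1/3}$. Each term of $f$ contains at least $k$ factors of $1-\zeta$. Hence in this region

$$|f|\le4^d\Lambda^{-k/3}\le1/G. \tag{B2}$$

**The impurity.** Let $\mathbf r_0=\sqrt d\,\mathbf e_1$. Take the impurity state

$$\chi=\chi_0(\mathbf r-\mathbf r_0)\,e^{im(\mathbf e_3\times\mathbf r_0)\cdot\mathbf r},$$

where $\chi_0$ is a fixed normalized smooth function supported in the unit ball. Put $\Phi=\chi\otimes u^{\otimes(N-1)}$, and let $H'$ be the Hamiltonian with $N-1$ bosons. Equation (10) at $\Omega=1$ and Eqs. (B1) and (B2) give

$$\langle H'-J_z\rangle_\Phi=\frac m2(\omega^2-1)\Lambda_J+o(\Lambda),\qquad\langle h_I+K\rangle_\Phi=o(J). \tag{B3}$$

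**Projection.** Decompose $\Phi$ into components of total angular momentum $j$, with weights $p_j$ and mean energies $E_j$. Equation (3) and the triangle rule give $j\le h_I+K\le H'$. Consequently

$$E_j-j\ge0,\qquad\sum_jp_jj=o(J),\qquad\sum_jp_j(E_j-j)\le\langle H'-J_z\rangle_\Phi .$$

By the second relation, the components with $j\le J/2$ have total weight $1-o(1)$. One of them therefore satisfies

$$E_j-j\le\frac m2(\omega^2-1)\Lambda_J+o(\Lambda).$$

Select its $J_z$ component of lowest mean energy and raise it to $J_z=j$. Raising does not change the mean energy.

All these operations preserve the rotation-invariant subspace in which every boson has $h\le d$. Since $J-j\ge\Lambda^2/2>d$, the orbital $\varphi_{J-j}$ is unoccupied. Equation (24) now gives $E(J)\le\mathcal E(J)+o(\Lambda)$.

## Appendix C: Repulsive interaction in the regime without drag

We first prove Eq. (30) for $J\le(1-\delta)m\Lambda$, where $E(J)\le C\Lambda$. The inequality $E(J)\le E_J^{\rm mf}$ holds for all $J$, as is seen by putting every boson in $\phi_0$.

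**Removing the interior.** Equation (6) with $\kappa=1$ gives $H\ge cGe^{-(r+b)^2}$. Let $R=\sqrt\Lambda-b-2$. The probability of $r\le R+1$ in $\Psi_J$ is then at most $C\Lambda e^{-2\sqrt\Lambda}$.

Choose a smooth partition $g^2+\bar g^2=1$, with $g=0$ for $r\le R$, $g=1$ for $r\ge R+1$, and bounded derivatives. Put $\Psi_J'=g\Psi_J/\|g\Psi_J\|$. Applying Eq. (4) to $g$ and to $\bar g$, and using $K\le H$, we obtain

$$\|g\Psi_J\|=1-O(\Lambda^{-3}),\qquad\langle H\rangle'=E(J)+O(\Lambda^{-3}),\qquad\langle K\rangle\le\langle K\rangle'+O(\Lambda^{-3}). \tag{C1}$$

**Lower bound outside.** For $r\ge R$, Eq. (6) with $\kappa=\delta/4$ gives

$$H\ge h_I+tGw(r)+(1-\delta/4)K,\qquad t=1-C/\Lambda .$$

Let $\eta_l$ be the lowest eigenvalue of $h_I+tGw$ at angular momentum $l$, with a Dirichlet condition at $r=R$. It increases with $l$. For $l<J$, comparison of the centrifugal terms gives

$$\eta_{l+1}-\eta_l\le\frac{l+1}{mR^2}\le1-\frac\delta2 .$$

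In the sector $J$ we have $J-l\le l_b\le K$, so $\eta_l\ge\eta_J-(1-\delta/2)K$. The lower bound on $H$ commutes with $\mathbf L^2$ and $K$. Therefore

$$\langle H\rangle'\ge\eta_J+\frac\delta4\langle K\rangle'. \tag{C2}$$

In particular $\eta_J\le C\Lambda$.

**Restoring the full potential.** Shift the reduced radial eigenfunction belonging to $\eta_J$ outward by $a=C'\Lambda^{-3/2}$. By Eq. (5), we can choose $C'$ so that $w(r+a)\le t\,w(r)$ for $r\ge R$.

The shift leaves the radial kinetic energy unchanged and lowers the centrifugal energy. It raises the trap energy by at most $Ca\sqrt\Lambda$. Hence $E_J^{\rm mf}\le\eta_J+C/\Lambda$.

Combining this with Eqs. (C1) and (C2), we find

$$E_J^{\rm mf}-\frac C\Lambda+\frac\delta4\langle K\rangle'\le E(J)\le E_J^{\rm mf}.$$

This proves Eq. (30) in the present range, together with $\langle K\rangle'\le C/\Lambda$.

**The case $\omega<1$.** Taking $\delta=(1-\omega)/2$ above, it remains to treat $J>\frac12(1+\omega)m\Lambda$.

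In the lowest bare impurity state with $l=J$, the variable $m\omega r^2$ has mean and variance $J+\frac32$. Fix $\theta$ with $2\omega/(1+\omega)<\theta<1$, and put $r_1^2=\theta J/m\omega$. Then $r_1^2\ge(1+c)\Lambda$, so $Gw\le C/\Lambda$ for $r\ge r_1$.

By Chebyshev's inequality, the region $r\le r_1+1$ has probability at most $C/\Lambda$. Cutting the state off between $r_1$ and $r_1+1$, and using Eq. (4) for $h_I$, gives

$$E_J^{\rm mf}\le\omega\left(J+\tfrac32\right)+C/\Lambda .$$

On the other hand, Eq. (3), $l\ge J-K$ and $V\ge0$ give

$$E(J)\ge\omega\left(J+\tfrac32\right)+(1-\omega)\langle K\rangle .$$

Together with $E(J)\le E_J^{\rm mf}$, these two bounds complete the proof of Eq. (30).
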